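# A convergent algebraic form of the Marchenko inversion. Optimal accuracy for every orbital momentum

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct an algebraic method for fixed-$l$ inversion and prove a bound on the error of the reconstructed potential. The orbital momentum is any integer $l\ge0$. The potential has finite range and may be complex and of any strength. The input is a finite set of values of the scattering matrix $S(q)$, $0<q\le Q$, with error $\varepsilon$. Neither bound-state data nor an extrapolation of $S(q)$ is needed. One linear system gives the Jost function, from which we build a separable kernel for an equation of Marchenko type that is regular at the origin. A further $O(\log Q)$ linear systems refine the result. Up to a constant factor, the $L^2$ error is that of the best spline approximation with step $h\sim1/Q$, plus $\varepsilon/h$ and an exponentially small term. For potentials with $s$ derivatives this gives the error $O(Q^{-s}+\varepsilon^{s/(s+1)})$. No method achieves a better order if there are $O(Q)$ data points or if $\varepsilon\ge e^{-Q}$.

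## I. INTRODUCTION

Interparticle potentials are known mainly through scattering experiments. At fixed orbital momentum $l$, the theories of Marchenko, Gelfand–Levitan and Krein recover the potential from the $S$-matrix at all energies and the bound-state data [1,2]. An experiment supplies only finitely many inexact values in a bounded energy range. A usable inversion method therefore needs an error estimate in terms of such data.

Von Geramb and Kohlhoff solved the Marchenko equation analytically for rational approximations of the $S$-matrix [3]. Khokhlov expanded the kernel in triangular waves of step $h$, first for $l=0$ [4] and then for any $l$ [5], and the method was applied to optical potentials [6,7]. It uses the bound-state data and $S(q)$ on $0\le q\le\pi/h$. These papers state that the potential is obtained with accuracy $h$, but do not prove an error bound. Reference [7] also notes that the conventional Marchenko inversion is unstable at small distances when $l\ge1$.

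Kravchenko, Shishkina and Torba reduced the Gelfand–Levitan equation to a linear system for real potentials and any $l\ge-1/2$ [8]. Their input is the Jost function on the whole half-line, together with the bound-state data. They prove stability and convergence, without a rate, for expansion coefficients at a fixed radius. These coefficients must still be differentiated twice to give the potential. For $l=0$, stability estimates are known for a finite energy range [9] and for finitely many spectral data on an interval [10].

In this paper we obtain, for every integer $l\ge0$ and for complex potentials of range $R$, an approximation $V_h$ with

$$\|V-V_h\|_{L^2(0,R)}\le C\left(\operatorname{dist}(V,X_h)+\frac{\varepsilon}{h}+2^{-R/h}\right).\tag{1}$$

Here $X_h$ is a spline space of step $h$ and any fixed degree. Only values of $S(q)$ with $q=O(1/h)$ are used, and no initial guess is required. For smooth potentials, triangular waves give the accuracy $h^2$ and higher splines give any order. The estimate includes the neighborhood of the origin. We also prove a matching lower bound. To our knowledge, no such estimates were available for $l\ge1$.

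Several ingredients are borrowed. Linear systems for the boundary values of solutions appear in Refs. [11,12]. Overlap matrices computed from boundary data, combined with a Lippmann–Schwinger linearization, are used in reduced-order inversion [13]. Determinant formulas for the potential are classical [14]. Our sampling inequality is Gröchenig's [15], and its use with least squares follows Ref. [16]. The coarse-to-fine correction is a form of recursive linearization [17], and the completeness of squared solutions goes back to Borg [18].

## II. MARCHENKO EQUATION WITH A REGULAR KERNEL IN AN ALGEBRAIC FORM

We consider the radial equation

$$\varphi''-\frac{l(l+1)}{r^2}\varphi-V(r)\varphi+q^2\varphi=0,\tag{2}$$

where $V$ is complex, square integrable, and zero for $r>R$. We take $R$ as the unit of length and write $\|\cdot\|$ for the $L^2$ norm.

Let $u(z)=zj_l(z)$ and $v(z)=-zy_l(z)$ be the Riccati–Bessel functions, and let $h_l^\pm=v\pm iu$. Then $u'v-uv'=1$ and $h_l^\pm(z)=e^{\pm i(z-l\pi/2)}(1+O(1/z))$. The regular solution is defined by

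$$\varphi_V(r,q)=u(qr)+\int_0^rG(r,t)V(t)\varphi_V(t,q)\,dt,\qquad G(r,t)=\frac{u(qr)v(qt)-v(qr)u(qt)}{q}.\tag{3}$$

It is entire in $q$, with parity $(-1)^{l+1}$. For $r\ge1$ it equals $A(q)u(qr)+B(q)v(qr)$, where $A$ is even and $B$ is odd. The Jost function and the $S$-matrix are

$$f_V(q)=A-iB=1+\frac1q\int_0^1h_l^+(qr)V\varphi_V\,dr,\qquad S(q)=\frac{f_V(-q)}{f_V(q)}.\tag{4}$$

The data are numbers $\tilde S(q_k)$, $k=1,\dots,m$, at arbitrary momenta satisfying

$$0=q_0<q_1<\dots<q_m=Q,\qquad q_k-q_{k-1}\le d<\pi/2 .\tag{5}$$

Let $\tau_k$ be the length of the part of $[0,Q]$ for which $q_k$ is the nearest node. We measure the data error by

$$\|\tilde S-S\|_\Sigma\le\varepsilon,\qquad\|g\|_\Sigma^2=\sum_{k=1}^m\tau_k|g(q_k)|^2.\tag{6}$$

The step is $h=1/N$, with $N=2^\nu$. We fix $p\ge1$ and denote by $X_h$ the continuous piecewise polynomials of degree at most $p$ and step $h$ on $[0,1]$. We denote by $T_h$ the span of the triangular waves $\max(0,1-|t/h-i|)$, $i=0,\dots,2N$, on $[0,2]$.

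### A. The Jost function

Put $\hat\gamma(q)=\int_0^2\gamma(t)e^{iqt}dt$. Lemma 1 below shows that

$$f_V=1+\hat\beta,\qquad \mathcal M\beta=0,\qquad\text{where}\quad\mathcal M\gamma=\Big(\int_0^2t^{2j+1}\gamma(t)\,dt\Big)_{j=0}^{l-1}.\tag{7}$$

The relation $f_V(-q)=S(q)f_V(q)$ is linear in $\beta$. We define $\tilde\beta\in T_h$ by the linear least-squares problem

$$\big\|1+\hat\gamma(-q)-\tilde S(q)\big(1+\hat\gamma(q)\big)\big\|_\Sigma^2+|\mathcal M\gamma|^2\to\min,\qquad\gamma\in T_h.\tag{8}$$

The function $1+\hat{\tilde\beta}$ is our approximation to $f_V$. Its even and odd parts give approximations to $A$ and $-iB$.

### B. The separable kernel

The usual Marchenko kernel contains $h_l^+$, which is singular at the origin for $l\ge1$. We use the overlaps of regular solutions instead. Put

$$a(q)=Au(q)+Bv(q),\qquad b(q)=q\big(Au'(q)+Bv'(q)\big).$$

These are the values of $\varphi_V$ and $\partial_r\varphi_V$ at $r=1$. Green's identity gives

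$$\int_0^1\varphi_V(r,q)\varphi_V(r,q')\,dr=\frac{a(q)b(q')-b(q)a(q')}{q^2-q'^2}.\tag{9}$$

Let $\mu_1<\mu_2<\dots$ be the positive zeros of $u$. The functions $e_k(r)=\sqrt2\,u(\mu_kr)/u'(\mu_k)$ form an orthonormal basis of $L^2(0,1)$. We set

$$\phi_k(r)=\frac{\sqrt2\,\varphi_V(r,\mu_k)}{u'(\mu_k)},\qquad F_{jk}=\int_0^1\phi_j\phi_k\,dr-\delta_{jk},$$

with no complex conjugation. At $\mu_k$ we have $u=u''=0$ and $u'v=1$. Hence Eq. (9) gives, for $j\ne k$,

$$F_{jk}=\frac{a_jb_k-b_ja_k}{\mu_j^2-\mu_k^2},\qquad a_k=\sqrt2\,v^2B,\qquad b_k=\sqrt2\,\mu_k(A+vv'B),\tag{10}$$

and the limit $q'\to q$ gives

$$1+F_{kk}=(A+vv'B)^2+v^2\Big[AB'-A'B-\frac{B(A+vv'B)}{\mu_k}\Big]-v^3v''B^2.\tag{11}$$

In $a_k$, $b_k$ and $F_{kk}$, all functions are evaluated at $\mu_k$.

Let $\tilde F_{jk}$, $j,k\le N$, be given by Eqs. (10) and (11) with the approximate $A$ and $B$. The separable kernel $\tilde F(x,y)=\sum_{j,k}e_j(x)\tilde F_{jk}e_k(y)$ enters the equation

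$$\tilde F(x,y)+L(x,y)+\int_x^1L(x,t)\tilde F(t,y)\,dt=0.\tag{12}$$

The substitution $L(x,y)=\sum_kL_k(x)e_k(y)$ reduces it to

$$\big(I+\tilde FZ(x)\big)\mathbf L(x)=-\tilde F\,\mathbf e(x),\qquad Z_{jk}(x)=\int_x^1e_je_k\,dt.\tag{13}$$

Since $Z'=-\mathbf e\,\mathbf e^{T}$, we have

$$L(x,x)=\frac{d}{dx}\ln\mathcal D(x),\qquad\mathcal D(x)=\det\big(I+\tilde FZ(x)\big).\tag{14}$$

For the exact kernel, Lemma 5 gives $V=-2(\ln\mathcal D)''$. We use this relation in weak form. Let $\bar h$ be the power of two with $h^{1/5}\le\bar h<2h^{1/5}$. Let $\Delta_i$ be the triangular wave of step $\bar h$ centered at $x_i=i\bar h$, and let $T^0$ be the span of those with $0<x_i<1$. The first approximation $U_0\in T^0$ solves the tridiagonal system

$$\int_0^1U_0\Delta_i\,dr=-\frac2{\bar h}\ln\frac{\mathcal D(x_{i+1})\mathcal D(x_{i-1})}{\mathcal D(x_i)^2},\qquad0<x_i<1,\tag{15}$$

with the principal branch of the logarithm.

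### C. Correction of the potential

The Wronskian of $\varphi_U$ and $\varphi_V$ at $r=1$ gives the exact identity

$$D_{U,V}(q):=\frac i2\big[f_U(-q)f_V(q)-f_U(q)f_V(-q)\big]=\frac1q\int_0^1(U-V)\varphi_U\varphi_V\,dr.\tag{16}$$

For a known potential $U$ we define

$$J_UW(q)=\frac1q\int_0^1W\varphi_U^2\,dr,\qquad y_U(q)=\frac i2f_U(q)\big[f_U(-q)-\tilde S(q)f_U(q)\big].\tag{17}$$

For $n=0,\dots,2\nu-1$ we put $h_n=\max(2^{-n},h)$ and solve the linear problem

$$W_n=\operatorname*{arg\,min}_{W\in X_{h_n}}\|J_{U_n}W-y_{U_n}\|_\Sigma,\qquad U_{n+1}=U_n-W_n.\tag{18}$$

The reconstructed potential is $V_h=U_{2\nu}$.

## III. ERROR ESTIMATES

In this section all potentials have norm at most $M$. Positive constants $c,C$ depend only on $l,p,d,M$. We write $\lambda(z)=|z|/(1+|z|)$.

### A. The direct problem

We use the standard bounds [19, Appendix A], valid for complex $q$ and $0<t\le r\le1$:

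$$\begin{aligned}|u(qr)|&\le C\lambda(qr)^{l+1}e^{r|\operatorname{Im}q|},&|u'(qr)|&\le C\lambda(qr)^{l}e^{r|\operatorname{Im}q|},\\|G|&\le \frac{C\lambda(qr)^{l+1}}{|q|\,\lambda(qt)^{l}}e^{(r-t)|\operatorname{Im}q|},&|\partial_rG|&\le \frac{C\lambda(qr)^{l}}{\lambda(qt)^{l}}e^{(r-t)|\operatorname{Im}q|}.\end{aligned}\tag{19}$$

The explicit form of $h_l^+$ also gives $|h_l^+(z)|\le C\lambda(z)^{-l}e^{-\operatorname{Im}z}$.

**Lemma 1.**

(a) For $0<r\le1$ and complex $q$,

$$|\varphi_U|\le C\lambda(qr)^{l+1}e^{r|\operatorname{Im}q|},\quad|\partial_r\varphi_U|\le C|q|\lambda(qr)^le^{r|\operatorname{Im}q|},\quad|f_U|\le Ce^{|\operatorname{Im}q|-\operatorname{Im}q}.\tag{20}$$

The differences $\varphi_U-\varphi_V$, $\partial_r(\varphi_U-\varphi_V)$ and $f_U-f_V$ obey the same bounds multiplied by $\|U-V\|/(1+|q|)$.

(b) If $U_n\to U$ weakly in $L^2$, then $\varphi_{U_n}$, $\partial_r\varphi_{U_n}$ and $f_{U_n}$ converge to those of $U$, for each $r$ and locally uniformly in $q$.

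(c) The functions $A$ and $q^{-2l-1}B$ are entire and have no common zero. For $q>0$,
$$|f_V(q)|+|f_V(-q)|\ge c\,\lambda(q)^{2l+1}.$$

(d) With $\omega=\frac12\int_0^1V\,dr$,

$$f_V(q)=1+\frac{i\omega+\hat\Gamma(q)}{q},\qquad\|\Gamma\|\le C.\tag{21}$$

Moreover, Eq. (7) holds with $\|\beta\|+\|\beta'\|\le C$.

*Proof.* (a) Divide Eq. (3) by $\lambda(qr)^{l+1}e^{r|\operatorname{Im}q|}$. By Eq. (19), the resulting Volterra kernel is at most
$$C|q|^{-1}\lambda(qt)|U(t)|\le C|U(t)|/(1+|q|).$$
Gronwall's inequality bounds $\varphi_U$. The same argument applies to
$$\varphi_U-\varphi_V=\int_0^rG\,(U-V)\varphi_V\,dt+\int_0^rG\,U(\varphi_U-\varphi_V)\,dt.$$
Differentiating these equations in $r$, and substituting the bounds into Eq. (4), gives the remaining estimates.

(b) Apply the last equation to $U_n$ and $U$ at fixed $q\ne0$. After the same division, the first term is bounded and tends to zero for every $r$, hence also in $L^2$. Gronwall's inequality gives pointwise convergence of $\varphi_{U_n}$. Convergence of $\partial_r\varphi_{U_n}$ and $f_{U_n}$ follows from their integral formulas. Vitali's theorem makes it locally uniform in $q$.

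(c) We have $B=-q^{-1}\int_0^1u(qr)V\varphi_V\,dr=O(q^{2l+1})$. For every $q$, including $q=0$, the function $q^{-l-1}\varphi_V$ is a nonzero solution of Eq. (2). For $r\ge1$ it equals
$$A\cdot q^{-l-1}u(qr)+q^{-2l-1}B\cdot q^lv(qr),$$
so the two coefficients cannot both vanish. Thus $|A|+\lambda(q)^{-2l-1}|B|$ is positive for $q\ge0$. By (a), it exceeds $1/2$ for large $q$. By (b) and weak compactness of the ball, it is bounded below on bounded intervals, uniformly in $V$. Finally, $|A|+|B|\le|f_V(q)|+|f_V(-q)|$.

(d) For real $z$,
$$h_l^+(z)u(z)=\tfrac i2-\tfrac i2(-1)^le^{2iz}+O\big((1+|z|)^{-1}\big).$$
Replacing $\varphi_V$ by $u$ in Eq. (4) changes $q(f_V-1)$ by $O((1+|q|)^{-1})$. The kernel $(1+qr)^{-1}$ defines a bounded operator on $L^2(0,\infty)$, by Hilbert's inequality. Together with Plancherel's theorem, this bounds $q(f_V-1)-i\omega$ in $L^2(\mathbb R)$.

By (a), this entire function is at most $Ce^{|\operatorname{Im}q|-\operatorname{Im}q}$. The Paley–Wiener theorem now gives Eq. (21). Since $\hat\Gamma(0)=-i\omega$, we get $f_V=1+\hat\beta$ with $\beta(t)=i\int_t^2\Gamma$. The identity $B=-\int_0^2\beta\sin qt\,dt=O(q^{2l+1})$ gives $\mathcal M\beta=0$. ∎

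It is convenient to measure a potential $W$ also by its primitive:
$$w(r)=\int_r^1W\,dt,\qquad\|W\|_*=\|w\|\le\|W\|.$$
Integration by parts gives

$$\frac1q\int_0^1W\varphi_U\varphi_V\,dr=\int_0^1w\,\Lambda_{U,V}\,dr,\qquad\Lambda_{U,V}=\frac1q\partial_r(\varphi_U\varphi_V).\tag{22}$$

By Lemma 1(a),

$$|\Lambda_{U,V}|\le C\lambda(qr)^{2l+1}e^{2r|\operatorname{Im}q|},\qquad|\Lambda_{U,V}-\Lambda_{U',V'}|\le C\,\frac{\|U-U'\|+\|V-V'\|}{1+|q|},\tag{23}$$

where the second bound is for real $q$.

Let $\Pi$ be the orthogonal projection onto $X_h$. Then

$$\|W\|\le Ch^{-1}\|W\|_*\quad(W\in X_h),\qquad\|E-\Pi E\|_*\le h\|E-\Pi E\|\quad(E\in L^2).\tag{24}$$

The first inequality is the inverse inequality for the piecewise polynomial $w$. For the second, note that $\|W\|_*$ is the supremum of $|\int W\psi|$ over $\psi$ with $\psi(0)=0$ and $\|\psi'\|=1$. For $W=E-\Pi E$ we may subtract from $\psi$ its piecewise linear interpolant, and the remainder has norm at most $h$.

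### B. Stability of the least-squares problems

**Lemma 2** (cf. [15]). Let $g(q)=\int_0^2\gamma(t)\sin qt\,dt$ with $\gamma\in L^2$, and put $\theta=2d/\pi<1$. Let $\bar g$ be the step function on $[0,Q]$ equal to the value of $g$ at the nearest node. Then $\|\bar g\|=\|g\|_\Sigma$ and

$$\|g-\bar g\|_{L^2(0,Q)}\le\theta\|g\|_{L^2(0,\infty)}.\tag{25}$$

*Proof.* The first claim holds because $g(0)=0$. On each half of a gap, $g-\bar g$ vanishes at one end, and the length is at most $d/2$. Wirtinger's inequality gives $\|g-\bar g\|\le(d/\pi)\|g'\|$. Plancherel's theorem gives $\|g'\|\le2\|g\|$ on $(0,\infty)$. ∎

We introduce the operator
$$\mathcal R_U\gamma(q)=f_U(q)\hat\gamma(-q)-f_U(-q)\hat\gamma(q).$$

**Lemma 3.** There is $\kappa$, depending only on $l,p,d$, and there is $h_*>0$, depending also on $M$, such that for $h\le h_*$ and $Q\ge\kappa/h$,

$$\|\mathcal R_U\gamma\|_\Sigma+|\mathcal M\gamma|\ge c\|\gamma\|\quad(\gamma\in T_h),\qquad\|J_UW\|_\Sigma\ge c\|W\|_*\quad(W\in X_h).\tag{26}$$

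For every $Q$ and every $W\in L^2$,

$$\|J_UW\|_\Sigma\le C\|W\|_*,\qquad\|D_{U,V}\|_\Sigma\le C\|U-V\|_*.\tag{27}$$

*Proof.* We regard $\mathcal R_U$ and $J_U$ as integral operators acting on $\gamma\in L^2(0,2)$ and, through Eq. (22), on $w\in L^2(0,1)$. Their kernels are odd entire functions of $q$, bounded by $Ce^{2|\operatorname{Im}q|}$. For real $q$ they differ from the kernels at $U=0$ by at most $C/(1+|q|)$. Note also that $\|(1+q)^{-1}\|_\Sigma\le C$.

*Step 1: the free operators.* Clearly $\mathcal R_0\gamma=-2i\int_0^2\gamma\sin qt\,dt$. The addition theorem [20, Eq. 10.1.45] gives
$$u(z)^2=z\int_0^1P_l(1-2\xi^2)\sin(2z\xi)\,d\xi,$$
where $P_l$ is the Legendre polynomial. Hence
$$J_0W=\int_0^1\Theta(t)\sin2qt\,dt,\qquad\Theta(t)=\int_t^1P_l\Big(1-\frac{2t^2}{r^2}\Big)W(r)\,dr.$$

We have
$$\int_0^1\xi^{z-1}P_l(1-2\xi^2)\,d\xi=\frac1z\prod_{j=1}^l\frac{2j-z}{2j+z}.$$
Indeed, the left side is rational and vanishes at infinity. Its poles are simple and lie at $0,-2,\dots,-2l$, with residue $1$ at $0$. It vanishes at $2,\dots,2l$ by orthogonality.

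It follows that the Mellin transform of $\Theta$ is that of $w$ multiplied by $\prod_j(2j-z)/(2j+z)$. Plancherel's theorem on the line $\operatorname{Re}z=1/2$ gives
$$\prod_{j=1}^l\frac{4j-1}{4j+1}\;\|w\|\le\|\Theta\|\le\|w\|.$$
The upper bound, Lemma 2 and Eq. (23) prove Eq. (27). They also show that $J_U$ and $\mathcal R_U$ map $L^2$ boundedly into $L^2(0,\infty)$. By the Paley–Wiener theorem, Lemma 2 applies to all functions in their ranges.

Next, $|\Theta'(t)|\le|W(t)|+C\int_t^1|W|\,dr/r$. For $W\in X_h$, Hardy's inequality and Eq. (24) give $\|\Theta'\|\le Ch^{-1}\|w\|$. Hence $\sup|\Theta|\le Ch^{-1/2}\|w\|$. One integration by parts in the sine transform yields, for $Qh\ge1$,
$$\|J_0W\|_{L^2(Q,\infty)}\le C\big(Q^{-1/2}\sup|\Theta|+Q^{-1}\|\Theta'\|\big)\le C(Qh)^{-1/2}\|w\|.$$
The same argument applies to $\mathcal R_0\gamma$ for $\gamma\in T_h$. By Lemma 2,
$$\|g\|_\Sigma\ge(1-\theta)\|g\|_{L^2(0,\infty)}-\|g\|_{L^2(Q,\infty)}.$$
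The constants in the free estimates do not involve $M$. We can therefore fix $\kappa(l,p,d)$ so that, for $Qh\ge\kappa$,

$$\|\mathcal R_0\gamma\|_\Sigma\ge c\|\gamma\|\quad(\gamma\in T_h),\qquad\|J_0W\|_\Sigma\ge c\|w\|\quad(W\in X_h).\tag{28}$$

*Step 2: if $\mathcal R_U\gamma\equiv0$ and $\mathcal M\gamma=0$, then $\gamma=0$.* The function $\Psi=\hat\gamma/f_U$ is meromorphic and even. It has no pole at $q\ne0$, because $f_U(q)$ and $f_U(-q)$ do not vanish together. It has no pole at $0$ if $f_U(0)\ne0$.

If $f_U(0)=0$, then $B$ has a zero of order exactly $2l+1$, by Lemma 1(c). In that case
$$2iB\Psi=\hat\gamma(-q)-\hat\gamma(q)=O(q^{2l+1}),$$
so again there is no pole.

Thus $\Psi$ is entire. It is bounded in the upper half-plane, where $f_U\to1$, and hence everywhere, since it is even. It tends to zero along the real axis. Therefore $\Psi=0$.

*Step 3: if $\int_0^1w\Lambda_{U,U}\,dr\equiv0$, then $w=0$.* The function $\Lambda_{U,U}-(-1)^l\sin2qr$ is odd and entire in $q$, of exponential type at most $2r$. For real $q$ it is at most $C/(1+|q|r)$. By the Paley–Wiener theorem it equals
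$$\int_0^rH(r,t)\sin2qt\,dt,\qquad\text{with}\quad\int_0^r|H|^2dt\le C/r.$$
In particular $\int_0^r|H|\,dt\le C$, so we may exchange the integrals. Uniqueness of the sine transform gives
$$(-1)^lw(t)+\int_t^1H(r,t)w(r)\,dr=0.$$
On each interval $(\delta,1)$, $\delta>0$, this is a homogeneous Volterra equation with a square-integrable kernel. Hence $w=0$.

*Step 4: compactness.* Suppose the second bound in Eq. (26) fails for every choice of $h_*$ and $c$. Then there are steps tending to zero, node sets $\Sigma_n$ with $Q_n\to\infty$, potentials $U_n$, and splines $W_n$ such that $\|w_n\|=1$ and $g_n=J_{U_n}W_n$ satisfies $\|g_n\|_{\Sigma_n}\to0$.

Passing to a subsequence, let $U_n\to U$ and $w_n\to w$ weakly. By Lemma 1(b), $g_n\to g=\int_0^1w\Lambda_{U,U}\,dr$ locally uniformly. The step functions formed from $g$ on $\Sigma_n$ therefore tend to zero in $L^2(0,\varrho)$ for each fixed $\varrho$. Equation (25) gives
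$$\|g\|_{L^2(0,\varrho)}\le\theta\|g\|_{L^2(0,\infty)}.$$
Letting $\varrho\to\infty$, we get $g=0$. By Step 3, $w=0$.

Now $g_n-J_0W_n$ tends to zero locally uniformly and is at most $C/(1+q)$. Its norm on $\Sigma_n$ thus tends to zero. Hence $\|J_0W_n\|_{\Sigma_n}\to0$, which contradicts Eq. (28).

The first bound in Eq. (26) is proved in the same way. The condition $\mathcal M\gamma_n\to0$ passes to the weak limit, and Step 2 replaces Step 3. ∎

### C. The kernel and its determinant

Let $F$ and $\tilde F$ also denote the operators with matrices $F_{jk}$ and $\tilde F_{jk}$ in the basis $e_k$, the second matrix being extended by zeros. We write $\|\cdot\|_1$ for the trace norm.

**Lemma 4.** We have $\|F\|_1\le C$. If $\|\tilde\beta-\beta\|\le1$, then

$$\|\tilde F-F\|_1\le C\big(N^{-1/2}+N^{1/2}\|\tilde\beta-\beta\|\big).\tag{29}$$

*Proof.* We use $ck\le\mu_k\le Ck$ and $|\mu_j-\mu_k|\ge c|j-k|$. At $\mu_k$ we have $v^2=1+O(1/k)$, $v'=O(1/k)$ and $v''=O(1)$. For any $\gamma\in L^2(0,2)$, the values $\hat\gamma(\pm\mu_k)$ and $\hat\gamma'(\pm\mu_k)$ have $\ell^2$ norm at most $C\|\gamma\|$, by the Plancherel–Pólya inequality.

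Equation (21) therefore gives, at $\mu_k$,
$$|A-1|+|A'|+|B'|+|B+\omega/\mu_k|\le\xi_k/k,$$
with $\xi_k\ge1/k$ and $\sum\xi_k^2\le C$. By Eqs. (10) and (11),
$$|F_{kk}|\le C\xi_k/k,\qquad|b_k|\le Ck,\qquad a_k=-\omega b_k/\mu_k^2+\alpha_k,\quad|\alpha_k|\le C\xi_k/k.$$

Substitution into Eq. (10) shows that $F$ is the sum of three parts:

- the rank-one matrix $\omega\,b_jb_k/(\mu_j^2\mu_k^2)$;
- a diagonal matrix with entries $O(\xi_k/k)$;
- the matrix $Y+Y^T$, where $Y_{jj}=0$ and, for $j\ne k$,
$$Y_{jk}=\frac{\alpha_jb_k}{\mu_j^2-\mu_k^2},\qquad|Y_{jk}|\le\frac{C\xi_j}{j\,|j-k|}.$$

The trace norm of a matrix is at most the sum of the Euclidean norms of its rows. Hence $\|F\|_1\le C$.

Truncation to $j,k\le N$ changes the first two parts by $O(N^{-1/2})$ in trace norm. It changes $Y$ by at most
$$C\sum_{j>N}\frac{\xi_j}{j}+C\sum_{j\le N}\frac{\xi_j}{j\,(N+1-j)^{1/2}}\le CN^{-1/2},$$
by the Cauchy–Schwarz inequality.

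Finally, let $\zeta_k$ be the sum of the absolute errors in $A,B,A',B'$ at $\mu_k$. Then $\sum\zeta_k^2\le C\|\tilde\beta-\beta\|^2$. Equations (10) and (11) give, for $j,k\le N$,
$$|\tilde F_{jk}-F_{jk}|\le\frac{C(\zeta_j+\zeta_k)}{1+|j-k|}.$$
This $N\times N$ matrix has Hilbert–Schmidt norm at most $C\|\tilde\beta-\beta\|$. Its trace norm is at most $N^{1/2}$ times as large. ∎

**Lemma 5.** Let $\chi_x$ be multiplication by the indicator of $(x,1)$. For $0\le x\le1$,

$$\det(I+\chi_xF\chi_x)=e^{\Phi(x)},\qquad\Phi(x)=\frac12\int_x^1dr\int_0^rV(t)\,dt.\tag{30}$$

In particular, $V=-2\Phi''$, and the determinant is bounded away from zero up to and including $x=0$.

*Proof.* The Paley–Wiener theorem for the Hankel transform [21] states the following. If $g$ is even and entire of exponential type at most $r$, and $q^{l+1}g\in L^2(0,\infty)$, then $q^{l+1}g=\int_0^rk(t)u(qt)\,dt$ with $\|k\|^2=\frac2\pi\|q^{l+1}g\|^2$. By Lemma 1(a) it applies to $q^{-l-1}(\varphi_V-u)$. Thus
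$$\varphi_V(r,q)=u(qr)+\int_0^rK(r,t)u(qt)\,dt,$$
where $K$ is a Hilbert–Schmidt Volterra operator.

Since $\phi_k=(I+K)e_k$, we have $I+F=(I+K^T)(I+K)$. By Lemma 4, $K+K^T$ is trace class. With $K_x=K\chi_x=\chi_xK\chi_x$ we also have
$$I+\chi_xF\chi_x=(I+K_x^T)(I+K_x).$$

We use the regularized determinant [22, Chap. 9]. It equals $1$ for Hilbert–Schmidt Volterra operators. For Hilbert–Schmidt $K_1,K_2$ and trace-class $K_3$ it satisfies
$$\det{}_2\big[(I+K_1)(I+K_2)\big]=\det{}_2(I+K_1)\det{}_2(I+K_2)\,e^{-\operatorname{tr}K_1K_2},$$
$$\det(I+K_3)=\det{}_2(I+K_3)\,e^{\operatorname{tr}K_3}.$$
Consequently
$$\det(I+\chi_xF\chi_x)=\exp\operatorname{tr}(K_x+K_x^T)=e^{\sigma(1)-\sigma(x)},$$
where $\sigma(x)$ is the trace of the compression of $K+K^T$ to $(0,x)$.

The operators with kernels $\frac2\pi\int_0^\varrho u(qr)u(qt)\,dq$ tend strongly to the identity as $\varrho\to\infty$. Using also $h_l^+(-z)=(-1)^lh_l^-(z)$, we obtain
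$$\sigma(x)=\lim_{\varrho\to\infty}\frac4\pi\int_0^x\!dr\int_0^\varrho(\varphi_V-u)\,u\,dq=\lim_{\varrho\to\infty}\frac2{\pi i}\int_0^x\!dr\int_{-\varrho}^{\varrho}(\varphi_V-u)\,h_l^+\,dq.$$

The last integrand is entire in $q$, so we may move the contour to the upper semicircle. By Eq. (3),
$$q(\varphi_V-u)h_l^+(qr)=\int_0^r\big[qG(r,t)\,h_l^+(qr)\,\varphi_V(t,q)\big]V(t)\,dt.$$
By Eqs. (19) and (20), the bracket is bounded for $\operatorname{Im}q\ge0$. Along a ray in the open upper half-plane, and for $0<t<r$, its three factors are asymptotic to
$$-\frac{e^{-iq(r-t)}}{2i},\qquad i^{-l}e^{iqr},\qquad-\frac{i^le^{-iqt}}{2i}.$$
Their product is $-1/4$. By dominated convergence, the integral over $[-\varrho,\varrho]$ tends to $\frac{i\pi}4\int_0^rV\,dt$, boundedly in $r$. Hence $\sigma(x)=\frac12\int_0^xdr\int_0^rV\,dt$, which proves Eq. (30). ∎

## IV. RESULTS AND CONCLUSIONS

**Theorem 1.** Fix an integer $l\ge0$, a degree $p\ge1$ and a gap bound $d<\pi/2$, and let $\kappa=\kappa(l,p,d)$ be as in Lemma 3. For every $M\ge1$ there are $\eta,C>0$ with the following property. Suppose that $\|V\|\le M$, that $|S(q_k)|\le M$ for $k=1,\dots,m$, and that

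$$Q\ge\kappa/h,\qquad h+\varepsilon/h+\operatorname{dist}(V,T^0)\le\eta.\tag{31}$$

Then the linear problems (8), (13), (15) and (18) have unique solutions, and

$$\|V-V_h\|\le C\big(\operatorname{dist}(V,X_h)+\varepsilon/h+2^{-1/h}\big).\tag{32}$$

The condition on $S$ is automatic for real or absorptive potentials, since then $|S|\le1$. Bound states, including one at zero energy, are allowed. For every $V\in L^2$, both distances tend to zero with $h$. Thus $V_h\to V$ whenever $h\to0$ and $\varepsilon/h\to0$.

*Proof.* We take $\eta<1$ and decrease it as needed. In particular, $\varepsilon\le h$.

*The Jost function.* The linear part of the residual in Eq. (8) is
$$\mathcal L\gamma=\big(\hat\gamma(-q)-\tilde S\hat\gamma(q),\ \mathcal M\gamma\big).$$
At the nodes, $\mathcal R_V\gamma=f_V\cdot(\hat\gamma(-q)-S\hat\gamma(q))$. Also, $f_V$ is bounded and $\|(\tilde S-S)\hat\gamma\|_\Sigma\le\sqrt2\,\varepsilon\|\gamma\|$. Equation (26) therefore gives $\|\mathcal L\gamma\|\ge c\|\gamma\|$ on $T_h$.

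Lemma 1(a) and the hypothesis on $S$ give $|1-S(q_k)|\le C/(1+q_k)$. With Lemma 2, this shows that $\|\mathcal L\gamma\|\le C\|\gamma\|$ on all of $L^2(0,2)$.

The residual of $\beta$ has norm $\|(S-\tilde S)f_V\|_\Sigma\le C\varepsilon$. By Lemma 1(d), the interpolant of $\beta$ in $T_h$ is within $Ch$ of $\beta$. Comparing the minimizer with this interpolant, we obtain
$$\|\tilde\beta-\beta\|\le C(h+\varepsilon)\le Ch.$$

*The first approximation.* Lemma 4 gives $\|\tilde F-F\|_1\le Ch^{1/2}$. The Fredholm determinant is Lipschitz on bounded sets in the trace norm [22, Chap. 3], and $\mathcal D(x)=\det(I+\chi_x\tilde F\chi_x)$. By Lemma 5,
$$\mathcal D(x)=e^{\Phi(x)}\big(1+O(h^{1/2})\big)$$
uniformly on $[0,1]$. In particular, Eq. (13) is uniquely solvable.

Since $V=-2\Phi''$,
$$\int_0^1V\Delta_i\,dr=-\frac2{\bar h}\big[\Phi(x_{i+1})-2\Phi(x_i)+\Phi(x_{i-1})\big].$$
The bracket is $O(\bar h^{3/2})$, so the principal branch in Eq. (15) is the correct one. Each right side of Eq. (15) differs from $\int V\Delta_i$ by $O(h^{1/2}/\bar h)$. There are fewer than $1/\bar h$ equations, and the eigenvalues of the Gram matrix of the $\Delta_i$ are at least $\bar h/3$. Hence

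$$\|U_0-V\|\le\operatorname{dist}(V,T^0)+C\bar h^{-2}h^{1/2}\le\operatorname{dist}(V,T^0)+Ch^{1/10}.\tag{33}$$

*One correction.* Let $\|U\|\le M+1$ and $E=U-V$. By Eqs. (16) and (17), at the nodes,
$$y_U-J_UE=\frac{f_U-f_V}{f_V}D_{U,V}+(D_{U,V}-J_UE)+\frac i2f_U^2\,(S-\tilde S).$$

Lemma 1(c) and $|S|\le M$ give $|f_V(q_k)|\ge c\lambda(q_k)^{2l+1}$. Equations (22) and (23) give $|D_{U,V}|\le C\lambda(q)^{2l+1}\|E\|_*$. By Lemma 1(a), the first term is therefore at most $C\|E\|\,\|E\|_*/(1+q)$. The second term has the same bound, by Eq. (23). Thus

$$\|y_U-J_UE\|_\Sigma\le C\big(\|E\|\,\|E\|_*+\varepsilon\big).\tag{34}$$

*The sequence of corrections.* Let $\Pi_n$ be the orthogonal projection onto $X_{h_n}$, and put
$$E_n=U_n-V,\qquad\rho_n=\|E_n\|+\frac{\|E_n\|_*}{h_n},\qquad\delta_n=\|E_n-\Pi_nE_n\|.$$
The spaces $X_{h_n}$ are nested and contain all earlier corrections. Hence $\delta_n=\operatorname{dist}(E_0,X_{h_n})\le\|E_0\|$. Since $U_0\in X_h$, we have $\delta_n=\operatorname{dist}(V,X_h)$ for $n\ge\nu$.

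Suppose $\rho_n\le1$. Then Lemma 3 applies to $U_n$, with $M+1$ in place of $M$, on the subspace $X_{h_n}\subset X_h$. So $W_n$ is unique, and the least-squares property gives
$$\|J_{U_n}(W_n-\Pi_nE_n)\|_\Sigma\le\|y_{U_n}-J_{U_n}\Pi_nE_n\|_\Sigma.$$
By Eqs. (24), (26), (27) and (34),
$$\|W_n-\Pi_nE_n\|_*\le Ch_n\big(\rho_n^2+\delta_n+\varepsilon/h\big).$$

Now $E_{n+1}=(E_n-\Pi_nE_n)-(W_n-\Pi_nE_n)$ and $h_{n+1}\ge h_n/2$. Using Eq. (24) again, we find a constant $C_1\ge1$ such that $z_n=C_1\rho_n$ satisfies
$$z_{n+1}\le\max\big\{z_n^2,\ C_1^2(\delta_n+\varepsilon/h)\big\}.$$

Since $h_0=1$, we have $\rho_0\le2\|E_0\|$. By Eq. (33), we can choose $\eta$ so that $z_0\le1/2$ and $C_1^2(\|E_0\|+\varepsilon/h)\le1/2$. Induction gives $z_n\le1/2$ for all $n$, which also justifies the assumption $\rho_n\le1$. The last $\nu$ steps then give
$$z_{2\nu}\le\max\big\{2^{-2^\nu},\ C_1^2(\operatorname{dist}(V,X_h)+\varepsilon/h)\big\}.$$
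Since $2^\nu=1/h$, this is Eq. (32). ∎

Now let $V$ lie in the Sobolev space $H^s(0,1)$, with norm at most $M$ and $0<s\le p+1$. No conditions at $r=0$ or $r=1$ are imposed. This class is compact in $L^2$, so $\operatorname{dist}(V,T^0)\to0$ uniformly on it. Standard spline approximation and the inverse inequality give

$$\|V-V_h\|\le C\Big(h^s+\frac\varepsilon h\Big),\qquad\sup_{0\le r\le1}|V-V_h|\le Ch^{-1/2}\Big(h^s+\frac\varepsilon h\Big),\tag{35}$$

where the second bound requires $s>1/2$ and the constants depend also on $s$. Take for $h$ the smallest power of two not less than $\max(\kappa/Q,\varepsilon^{1/(s+1)})$. For all sufficiently large $Q$ and small $\varepsilon$,

$$\|V-V_h\|\le C\big(Q^{-s}+\varepsilon^{s/(s+1)}\big).\tag{36}$$

This order cannot be improved.

**Theorem 2.** Let $s>0$, $Q\ge1$ and $0\le\varepsilon\le1$, and let the nodes satisfy Eq. (5). Suppose that $m\le C_0Q$ or that $\varepsilon\ge e^{-Q}$. For every reconstruction method there are a real potential with $\|V\|_{H^s}\le M$ and data satisfying Eq. (6) for which the $L^2$ error is at least
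$$c\big(Q^{-s}+\varepsilon^{s/(s+1)}\big).$$
The constant $c>0$ depends only on $l,s,d,M,C_0$.

Some restriction of this kind is needed, because exact values of $S$ on an interval determine it everywhere by analytic continuation.

*Proof.* We use the antipodal argument familiar from the theory of widths [23]. Fix a real nonzero $\psi\in C_0^\infty(0,1)$ with mean zero. Let $\mathcal S_n$ be the sphere $\|W\|=\rho n^{-s}$ in the real span of $\psi(nr-i)$, $i=0,\dots,n-1$. Here $\rho$ is a small constant.

For $W\in\mathcal S_n$, scaling and interpolation give $\|W\|_{H^s}\le C\rho\le M$. The zero mean on each cell gives $\|W\|_*\le\rho n^{-s-1}$. By Lemma 1(a), $|f_{\pm W}|\ge1/2$ on the real axis. Equation (16) then gives
$$|S_W-S_{-W}|\le8|D_{W,-W}|.$$
If $8\|D_{W,-W}\|_\Sigma\le\varepsilon$, the same data are admissible for $W$ and $-W$. Every method then has error at least $\rho n^{-s}$ for one of them.

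For $\varepsilon>0$, take $n=\lceil\varepsilon^{-1/(s+1)}\rceil$. By Eq. (27), $8\|D_{W,-W}\|_\Sigma\le C\rho n^{-s-1}\le\varepsilon$. This gives the lower bound $c\,\varepsilon^{s/(s+1)}$.

Next, $D_{W,-W}$ is real for real $q$, and it is continuous and odd in $W$. By the Borsuk–Ulam theorem, any $n-1$ of its values at real points, or of its Taylor coefficients at zero, vanish simultaneously for some $W\in\mathcal S_n$.

If $m\le C_0Q$, take $n=m+1$ and make all values at the nodes vanish. This gives the lower bound $cQ^{-s}$, even for exact data.

If $\varepsilon\ge e^{-Q}$, take $n=\lceil9Q\rceil+1$ and make the first $n-1$ Taylor coefficients vanish. By Eq. (23), $|D_{W,-W}|\le C\rho e^{4Q}$ on the circle $|q|=2Q$. The Schwarz lemma gives, on $[0,Q]$,
$$|D_{W,-W}|\le C\rho\,e^{4Q}\,2^{-9Q}\le C\rho\,e^{-2Q}.$$
Hence $8\|D_{W,-W}\|_\Sigma\le e^{-Q}\le\varepsilon$, and the lower bound $cQ^{-s}$ follows again. The larger of the two lower bounds is at least half their sum. ∎

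In summary, the inversion proceeds in four steps.

1. Choose $h$ from the momentum range and the noise level, and find the Jost function from Eq. (8).
2. Form the kernel from Eqs. (10) and (11), and compute the determinants (14).
3. Obtain the first approximation from Eq. (15).
4. Apply the corrections (18).

Every linear system has $O(1/h)$ unknowns. Compared with the accuracy $h$ stated in Ref. [5], we obtain a proved accuracy $h^s$ on the whole interval, for any order $s$ that the smoothness of the potential allows. The bound-state data are no longer needed.

The results concern a single channel, integer $l$, and a known upper bound on the range. A tail beyond that range is covered only through its contribution to $\varepsilon$. The constant $\kappa$ may exceed the value $\pi$ used in Ref. [5], and the constants $C$ and $\eta$ come from compactness and are not explicit. The analysis assumes that the linear systems and the direct problems in Eq. (17) are solved exactly. We have not tested the method numerically.

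## References

[1] Z. S. Agranovich and V. A. Marchenko, *The Inverse Problem of Scattering Theory* (Gordon and Breach, New York, 1963).

[2] K. Chadan and P. C. Sabatier, *Inverse Problems in Quantum Scattering Theory*, 2nd ed. (Springer, New York, 1989).

[3] H. V. von Geramb and H. Kohlhoff, in *Quantum Inversion Theory and Applications*, Lecture Notes in Physics 427 (Springer, Berlin, 1994).

[4] N. A. Khokhlov, arXiv:2102.01464.

[5] N. A. Khokhlov, *An algebraic form of the Marchenko inversion. Partial waves with orbital momentum $l\ge0$*, arXiv:2112.14342.

[6] N. A. Khokhlov and L. I. Studenikina, arXiv:2104.03939.

[7] N. A. Khokhlov, arXiv:2204.00945.

[8] V. V. Kravchenko, E. L. Shishkina, and S. M. Torba, arXiv:2007.13039.

[9] D. Sh. Lundina and V. A. Marchenko, Mat. Sb. **78**, 475 (1969).

[10] A. M. Savchuk and A. A. Shkalikov, arXiv:1010.5916; A. M. Savchuk, arXiv:1512.00300.

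[11] W. Rundell and P. E. Sacks, Math. Comp. **58**, 161 (1992).

[12] V. V. Kravchenko, arXiv:2307.13086.

[13] V. Druskin, S. Moskow, and M. Zaslavsky, arXiv:2101.12317; T. van Leeuwen and A. Tataris, arXiv:2304.02926; see also *Inverse Schrödinger scattering via data driven reduced order modeling and iterative Lippmann–Schwinger linearization*, arXiv:2612.19428.

[14] F. J. Dyson, Commun. Math. Phys. **47**, 171 (1976).

[15] K. Gröchenig, Math. Comp. **59**, 181 (1992).

[16] B. Adcock, M. Gataric, and A. C. Hansen, arXiv:1310.7820.

[17] Y. Chen, Inverse Problems **13**, 253 (1997).

[18] G. Borg, Acta Math. **78**, 1 (1946).

[19] A. Kostenko, A. Sakhnovich, and G. Teschl, arXiv:1004.4175.

[20] M. Abramowitz and I. A. Stegun, *Handbook of Mathematical Functions* (Dover, New York, 1972).

[21] J. L. Griffith, J. Proc. Roy. Soc. New South Wales **89**, 109 (1955).

[22] B. Simon, *Trace Ideals and Their Applications*, 2nd ed. (American Mathematical Society, Providence, 2005).

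[23] R. A. DeVore, R. Howard, and C. Micchelli, Manuscripta Math. **63**, 469 (1989).
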